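# Many-body accuracy of the 2D atom–molecule model for a quasi-2D gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tightly confined gas near a Feshbach resonance is commonly described by a two-dimensional (2D) model of atoms and molecules, fitted to the scattering of two atoms. We determine how well this model describes any fixed number of atoms, when the axial frequency $\omega$ grows at fixed dimer binding energy. For two-component fermions we prove that every energy level is reproduced with an error $O(\omega^{-2+\varepsilon})$, throughout the 2D BCS–BEC crossover. For three or more bosons the model fails at first order: its ground state energy is too high by an amount of exact order $(\ln\omega)^4/\omega$. We compute this term. An explicit three-body attraction removes it from all levels.

## I. Introduction

Feshbach resonances and one-dimensional optical lattices together make it possible to study strongly interacting atoms in a plane. The theory of these gases starts from the collision of two confined atoms [1]. Wouters, Tempere and Devreese [2] matched this collision to a 2D Friedberg–Lee model [3], with a momentum cutoff set by the confinement. Later versions include dressed molecules [4] and the confinement-induced effective range [5], and are used to interpret experiments. In all of them the matching involves only two atoms. Gradova and Chevy [6] recently showed that this is insufficient for quasi-1D fermions, where it misses a three-body term of the same order as the effective range. Does a 2D model fitted to two atoms give the right energies for $N$ atoms?

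Several partial answers exist. Werner and Castin [7] argued, without a remainder estimate, that the leading range correction for 2D fermions depends only on the effective range. For weakly interacting bosons, second-order perturbation theory gives a confinement-induced three-body attraction [8]. Three bosons have been studied numerically under confinement and with a 2D effective range [9], and their logarithmic short-distance behavior is known [10]. Rigorous dimensional reductions treat the leading order for bosons with weak or repulsive forces [11]. To our knowledge, no error bound has been given for the atom–molecule model beyond two atoms.

In Sec. II we define the three-dimensional (3D) system and solve its two-body problem. In Sec. III we fix the 2D model and state the results. Sections IV–VI give the stability and short-distance estimates that we need, and Sec. VII compares the spectra.

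## II. Two atoms in a tight trap

We set $\hbar=m=1$. The atoms move in a periodic square of unit side and in an axial harmonic trap of frequency $\omega$. We write
$$\ell=\omega^{-1/2},\qquad L=\ln\omega .$$

The resonance is described by the usual separable two-channel interaction, with form factor $F(r,z)=\ell^{-5/2}f(\sqrt{r^2+z^2}/\ell)$. The profile is fixed, smooth and compactly supported. Both $F$ and its Fourier transform are nonnegative. The range may be any fixed fraction of $\ell$.

We label the atoms and allow any set of disjoint pairs to be in the molecular state. For a pair $\sigma$ of free atoms, $\mathcal T_\sigma$ contracts their relative coordinate with $F$. The operator $B_\sigma$ selects the component in which $\sigma$ is a molecule. Both leave a function of the pair's center of mass and of the other atoms. The Hamiltonian is
$$H=H_0+\sum_\sigma V_\sigma,\qquad V_\sigma=U\mathcal T_\sigma^\dagger\mathcal T_\sigma+g(B_\sigma^\dagger\mathcal T_\sigma+\mathcal T_\sigma^\dagger B_\sigma)+\nu B_\sigma^\dagger B_\sigma. \tag{1}$$
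Here $H_0$ contains the kinetic and trap energies of the free atoms and of the molecules (mass 2), with zero-point energies removed. Imposing Bose symmetry, or antisymmetry within each of two spin components, gives the standard second-quantized models.

Let $\phi_n(z)$ be the oscillator states of the relative axial motion, and define
$$\chi(r)=\int F\phi_0\,dz,\qquad \chi_n=\int F\phi_n\,d^2r\,dz,\qquad F_\perp=F-\chi\phi_0 .$$
We normalize $f$ by $\chi_0=1$. The 2D contraction with $\chi$ is called $T_\sigma$. Both $\mathcal T_\sigma$ and $T_\sigma$ have norm of order $\sqrt\omega$.

With $\gamma_0=g^2/\nu-U$, we consider $\omega\to\infty$ with
$$4\pi/\gamma_0=L+O(1),\qquad |U|\lesssim 1/L,\qquad \nu\gtrsim L\omega. \tag{2}$$
The first condition keeps the dimer binding energy of order one, at any fixed ratio to the in-plane kinetic energy. The other two say that the background interaction is at most comparable to the total one, and that the closed channel contributes at most $O(\ell^2)$ to the 2D effective range. Arbitrarily broad resonances are allowed. Constants in $\lesssim$ and $O(\cdot)$ may depend on $N$, the level index, $f$, $\varepsilon$ and the constants in (2), but not on $\omega$.

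Let $h_\perp\ge\omega$ be the free relative Hamiltonian on the axially excited states. For two atoms in the infinite plane with energy $E=k^2<\omega$, summing the ladder gives the scattering amplitude
$$t(E)=-\hat\chi(k)^2\left[\frac1{\gamma(E)}-\int\frac{d^2q}{(2\pi)^2}\frac{\hat\chi(q)^2}{q^2-E-i0}\right]^{-1}, \tag{3}$$
where
$$\frac1{\gamma(E)}=\Big(\frac{g^2}{\nu-E}-U\Big)^{-1}-\langle F_\perp,(h_\perp-E)^{-1}F_\perp\rangle .$$
This is the finite-range form of the amplitude of Refs. [1,2]. At low energy $1/\gamma(E)=1/\gamma-ZE/\gamma^2+O(E^2)$, with
$$\frac1\gamma=\frac1{\gamma_0}-I_1,\qquad Z=\gamma^2\Big[I_2+\frac{g^2}{\nu^2\gamma_0^2}\Big],\qquad I_n=\langle F_\perp,h_\perp^{-n}F_\perp\rangle. \tag{4}$$
Thus $\gamma$ and $Z$ encode the 2D scattering length and effective range. Scaling gives $I_n\propto\omega^{1-n}$, so $4\pi/\gamma=L+O(1)$ and $Z\asymp1/(L^2\omega)$. For a short range, $I_2\to\ln2/(4\pi\omega)$, in agreement with Ref. [5].

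A colliding pair carries a cloud of excited and molecular states,
$$c=\gamma\,h_\perp^{-1}F_\perp\ \oplus\ \Big(-\frac{g\gamma}{\nu\gamma_0}\Big)|{\rm mol}\rangle,\qquad \|c\|^2=Z. \tag{5}$$
Its atomic part is a fixed function of $(r,z)/\ell$ times a constant, and it decays exponentially. For any in-plane relative wave function $u$, put $a=Tu$. Substitution gives
$$(U\mathcal T+gB)(u\phi_0+ac)=-\gamma a,\qquad V(u\phi_0+ac)+a\,h_\perp c=-\gamma a\,\chi\phi_0, \tag{6}$$
where $h_\perp$ acts on the atomic part only.

## III. 2D atom–molecule model

The 2D model $H_2$ is (1) without the axial coordinate and with $\mathcal T$ replaced by $T$. It is the model of Ref. [2] with a smooth cutoff. We give it the parameters
$$g_2=\nu_2\sqrt Z,\qquad U_2=Z\nu_2-\gamma,\qquad \omega\lesssim\nu_2\lesssim L\omega. \tag{7}$$
Any $\nu_2$ in this range is allowed, and $\nu_2=\gamma/Z$ removes the background term. Then $H_2$ has the same $\gamma$ and $Z$ as $H$, and (6) holds with $c=-\sqrt Z\,|{\rm mol}\rangle$. We also use the single-channel Hamiltonian
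$$H_s=K-\gamma\sum_\sigma T_\sigma^\dagger T_\sigma, \tag{8}$$
where $K$ is the in-plane kinetic energy. Eigenvalues $E_j$ are counted in increasing order, with multiplicity, in the given symmetry class.

**Fermions.** *For all $N_\uparrow$, $N_\downarrow$, $j$ and $\varepsilon>0$,*
$$|E_j(H)-E_j(H_2)|\lesssim\omega^{-2+\varepsilon}. \tag{9}$$

The effective range already shifts two-atom levels at order $1/\omega$. Equation (9) says that the model gets this whole order right for every particle number.

For bosons we need a three-body term. For an atom $i\notin\sigma$ let $y=\bar x_\sigma-x_i$, where $\bar x_\sigma$ is the center of the pair. Let $Y_{\sigma i}$ be $T_\sigma$ followed by contraction of $y$ with $\chi$, at fixed center of mass of the three free atoms. Define
$$V_3=-\frac{2\kappa\gamma^2}{\omega}\sum_{\sigma,\ i\notin\sigma}Y_{\sigma i}^\dagger Y_{\sigma i},\qquad \kappa=\sum_{n\ge1}\frac{\chi_n^2}{2^n\,n}. \tag{10}$$
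We have $\kappa>0$, because $\int F\,d^2r$ has compact support and so is not a multiple of $\phi_0$. For a short range, $\chi_{2n}^2\to\binom{2n}{n}4^{-n}$ and $\kappa\to\ln(8-4\sqrt3)$.

**Bosons.** *For all $N\ge3$ and $j$,*
$$|E_j(H)-E_j(H_2+V_3)|\lesssim L^3/\omega. \tag{11}$$
*Let $\mathcal G=\frac13\sum_{\sigma,i}\|Y_{\sigma i}\psi_1\|^2$ be the density of triple coincidences in the normalized ground state $\psi_1$ of $H_s$. Then*
$$E_1(H)-E_1(H_2)=-\frac{6\kappa\gamma^2}{\omega}\,\mathcal G+O(L^3/\omega),\qquad \mathcal G\asymp L^6. \tag{12}$$

Every model in the family (7) therefore misses a binding energy of exact order $L^4/\omega$. The coupling $-6\kappa\gamma^2/\omega$ has the form known from weak-coupling theory [8]. What is new is that it controls the strongly interacting gas, where it is amplified by $L^6$.

## IV. Stability

We use the decomposition into regular and singular parts familiar from point interactions [12]. Let $\lambda$ be a large constant, $R=(H_0+\lambda)^{-1}$ and $Q(\Phi)=\langle\Phi,(H+\lambda)\Phi\rangle$. The matrix of operators $\mathcal T_\sigma R\mathcal T_\tau^\dagger$ obeys
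$$\mathcal TR\mathcal T^\dagger\le\frac{L-\ln\lambda}{4\pi}+C, \tag{13}$$
with $C$ independent of $\lambda$.

To see this, note that axially excited intermediate states contribute $O(\|F\|^2/\omega)=O(1)$. The remaining diagonal terms give the logarithm. For $\sigma\ne\tau$, choose $i\in\sigma\setminus\tau$ and $i'\in\tau\setminus\sigma$, and write $\langle p\rangle=(1+p^2)^{1/2}$. The Schur test with weight $\langle p_{i'}\rangle/\langle p_i\rangle$ bounds this entry by a constant times
$$\sup_{p'}\sum_p\frac{\langle p'\rangle}{\langle p\rangle(\langle p\rangle^2+\langle p'\rangle^2)}\lesssim1 .$$

Now write $V_\sigma=\nu|B_\sigma+g\mathcal T_\sigma/\nu|^2-\gamma_0\mathcal T_\sigma^\dagger\mathcal T_\sigma$. For any $\Phi$ put $\xi_\sigma=\gamma_0\mathcal T_\sigma\Phi$ and $\varphi=\Phi-R\sum\mathcal T_\sigma^\dagger\xi_\sigma$. Expanding, and using (2) and (13), we obtain
$$Q(\Phi)\ge\langle\varphi,(H_0+\lambda)\varphi\rangle+\Lambda\|\xi\|^2+\nu\sum_\sigma\|(B_\sigma+g\mathcal T_\sigma/\nu)\Phi\|^2, \tag{14}$$
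where $\Lambda=(\ln\lambda)/4\pi-C$ can be made as large as we wish.

Let $\mathcal P$ project onto states with no molecules and no axial excitations. Then
$$\langle\Phi,(H_0+\lambda)\Phi\rangle\lesssim LQ,\qquad \|(1+K)^{1/4}\mathcal P\Phi\|^2\lesssim Q,\qquad \|(1-\mathcal P)\Phi\|^2\lesssim LQ/\omega. \tag{15}$$
The first bound follows from (13) and (14). The second uses $\sum_k\langle k\rangle^{-3}<\infty$. The third follows from the first and from $\|B_\sigma\Phi\|^2\lesssim(1/\nu+g^2L^2/\nu^2)Q\lesssim Q/\omega$. The same arguments apply to $H_2$ and $H_s$, with $\gamma$ in place of $\gamma_0$.

From now on $\psi$ is a normalized eigenvector of $H_s$ with bounded energy $E$, and $\xi_\sigma=\gamma T_\sigma\psi$. By (14), $\|\xi_\sigma\|\lesssim1$. Summing over the relative momenta of a pair, we define
$$\Gamma(\zeta)=\frac1\gamma-\sum_k\frac{\hat\chi(k)^2}{k^2+\zeta}=\frac{\ln\min(\zeta,\omega)}{4\pi}+O(1)\qquad(\zeta\ge1). \tag{16}$$

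A *matching* $m$ is a set of disjoint pairs, and $T_m=\prod_{\sigma\in m}T_\sigma$. Let $H_m$ be the center-of-mass kinetic energy of these pairs plus the Hamiltonian (8) of the unmatched atoms. Put
$$A_m=(H_m-E)T_m\psi,\qquad \theta_{\sigma i}=(1+|y|/\ell)^{-2}. \tag{17}$$
We write $\tau\times\sigma$ when two pairs share exactly one atom. The next two sections prove
$$\|\theta_{\sigma i}T_\sigma\psi\|+\frac L\omega\|A_\sigma\|\lesssim\eta,\qquad \eta=\begin{cases}\omega^{-1+\varepsilon/2}&\text{for fermions},\\ L^3\omega^{-1/2}&\text{for bosons}.\end{cases} \tag{18}$$

## V. Fermions at short distance

Fix three atoms. Near the plane where they coincide, let $\rho$ be the distance to that plane in configuration space. Elsewhere, continue $\rho$ as a smooth positive function, symmetric in the three atoms.

Two of the three atoms have the same spin. A function antisymmetric in these two has zero mean on the spheres of the four-dimensional normal space, so its angular Laplacian is at least 3. Hardy's inequality then gives $K\ge(1+3)/(2\rho^2)$ locally. With a partition of unity, for any $\delta>0$ and large $\lambda$,
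$$\langle\varphi,(K+\lambda)\varphi\rangle\ge(2-\delta)\|\varphi/\rho\|^2 .$$

For the singular part, let $\tau$ be any pair. Name the three atoms $i,i',i''$ with $i\notin\tau$. We have $\rho^{-1}\lesssim|x_i-x_{i''}|^{-1/2}|x_{i'}-x_{i''}|^{-1/2}$. Applying the 2D inequality $\||x|^{-1/2}u\|\lesssim\|\langle p\rangle^{1/2}u\|$ to $x_i$ and $x_{i'}$ gives
$$\|\rho^{-1}RT_\tau^\dagger\|^2\lesssim\sup_p\sum_k\langle p\rangle(k^2+\langle p\rangle^2)^{-3/2}\lesssim1,$$
uniformly in $\lambda$. Taking $\Lambda$ large in (14), we find for the form of $H_s$
$$Q(\Phi)\ge(2-2\delta)\|\Phi/\rho\|^2 \tag{19}$$
whenever $\Phi$ has this antisymmetry.

We now apply Agmon's weighted-energy method [13]. Let $1<\alpha<2$, $\rho_\ell=(\rho^2+\ell^2)^{1/2}$ and $w=\rho_\ell^{-\alpha}$. Test the eigenvalue equation with $w^2\psi$. The kinetic term produces $\frac12\|\psi\nabla w\|^2$. Each separable interaction produces
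$$\frac\gamma2\iint\chi(r)\chi(r')\,[w(r)-w(r')]^2\,\overline{\psi(r)}\,\psi(r'),$$
which is $O(\gamma)\|w\psi/\rho_\ell\|^2$. Hence
$$Q(w\psi)\le(\alpha^2/2+C\gamma)\|w\psi/\rho_\ell\|^2+C\|w\psi\|^2 .$$
Also $\|w\psi\|^2\le\delta'\|w\psi/\rho_\ell\|^2+C_{\delta'}$ for any $\delta'>0$. Since $\alpha^2/2<2$, (19) with small $\delta$ gives $Q(w\psi)\lesssim1$.

By (14), $\|\gamma T_\sigma(w\psi)\|\lesssim1$. Moving $w$ through $T_\sigma$ costs $O(\gamma)\|w\psi/\rho_\ell\|$. For every pair and every third atom we therefore have
$$\|(\ell+|y|)^{-\alpha}\xi_\sigma\|\lesssim1. \tag{20}$$
In particular $\|\theta_{\sigma i}T_\sigma\psi\|\lesssim L\omega^{-\alpha/2}$.

To bound $A_\sigma$, let $\zeta=H_\sigma-E$. This operator commutes with the relative Laplacian of $\sigma$. Its spectral subspace below a large constant contributes $O(L)$ to $\|A_\sigma\|$. On the complement, $\Gamma(\zeta)\ge1$ and $\zeta\gtrsim H_\sigma+\lambda$, and the eigenvalue equation gives
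$$\Gamma(\zeta)\xi_\sigma=\sum_{\tau\times\sigma}\int_{\mathbb R^2}G_\zeta(r)J_\tau(r)\,d^2r. \tag{21}$$
Here $G_\zeta=(-\Delta+\zeta)^{-1}\chi$, and $J_\tau(r)$ is $T_\tau^\dagger\xi_\tau$ evaluated at $r_\sigma=r$, as a function of the other coordinates.

Put $\mu=\min(\zeta,\omega)$. Scaling of the Bessel kernel gives
$$\int(\ell+|r|)^{2\alpha}G_\zeta(r)^2\,d^2r\lesssim\zeta^{-2}\mu^{1-\alpha}.$$
In two dimensions, $\int\chi|u|^2$ is bounded by $C\omega\|u\|^2$ and also by $CL\|u\|_{H^1}^2$. The second bound follows by splitting $u$ at momentum $1/\ell$. Apply these bounds to the atom of $\tau$ outside $\sigma$, and use (15) for $H_\sigma$. Duality and Cauchy–Schwarz then give
$$\|\mu^{-1/2}J_\tau(r)\|^2\lesssim L^2\int\chi(r')\,\|\xi_\tau(y=r-r'/2)\|^2\,d^2r'.$$
By (20), the integral of this expression against $(\ell+|r|)^{-2\alpha}$ is $O(L^2)$. The periodic images are summable because $\alpha>1$.

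Applying Cauchy–Schwarz to (21) in each eigenspace of $\zeta$, we obtain
$$\|A_\sigma\|^2\lesssim L^4\sup\mu^{2-\alpha}=L^4\omega^{2-\alpha}.$$
Choosing $\alpha$ close to 2 proves (18) for fermions.

## VI. Bosons at short distance

### A. Upper bounds

Let $\zeta_\sigma$ be $\lambda$ plus the free kinetic energy of the pair's center of mass and of the other atoms. The eigenvalue equation gives
$$\Gamma(\zeta_\sigma)\xi_\sigma=\sum_{\tau\ne\sigma}T_\sigma RT_\tau^\dagger\xi_\tau+(E+\lambda)T_\sigma R\psi. \tag{22}$$

For $\tau\neq\sigma$ consider the plane $\mathcal C=\{r_\sigma=r_\tau=0\}$, and let $p$ collect the momenta along it. The four normal momenta can be chosen as $(q,q')$ in such a way that $\xi_\sigma$ depends on $(q,p)$ and $\xi_\tau$ on $(q',p)$. The kernel of $T_\sigma RT_\tau^\dagger$ is then
$$\mathcal K(q,q')=\frac{\hat\chi(q'+\beta q/2)\,\hat\chi(q+\beta q'/2)}{q^2+q'^2+\beta\,q\cdot q'+e}. \tag{23}$$
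Here $e$ is $\lambda$ plus the kinetic energy of $p$. We have $\beta=1$ for overlapping pairs and $\beta=0$ for disjoint pairs, and $\zeta_\sigma=(1-\beta^2/4)q^2+e$.

Split $\xi_\sigma$ into shells $\xi^{(n)}$ with $4^n\le\zeta_\sigma<4^{n+1}$. Let $n_*$ be the largest integer with $4^{n_*}\le\omega$, and define
$$u_n=2^n\|\xi^{\ge n}\|,\qquad \tilde u_n=\sum_{s\le n}2^{s-n}u_s,\qquad X_n(p)=\sum_q\xi^{<n}(q,p).$$
So $X_n$ is the value on $\mathcal C$ of the low-momentum part of $\xi_\sigma$. By Bose symmetry there are at most two kinds of $X_n$, one for each $\beta$. Let $x_n$ be the sum of their norms. Cauchy–Schwarz gives $\|\sum_q|\xi^{(s)}|\,\|\lesssim u_s$.

For $n\le n_*$ and $\zeta_\tau<4^n\le\zeta_\sigma$, differentiation of (23) gives
$$|\mathcal K(q,q')-\mathcal K(q,0)|\lesssim|q'|\,(q^2+e)^{-3/2}. \tag{24}$$
Project (22) onto $\zeta_\sigma\ge4^n$, where $\Gamma\gtrsim n$ once $n$ is large. The four contributions to the norm of the right side are as follows.

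- The last term of (22) gives $O(2^{-n})$.
- The parts $\xi_\tau^{\ge n}$ give $O(2^{-n}u_n)$, by the off-diagonal bound of Sec. IV.
- The parts $\xi_\tau^{<n}$ with kernel $\mathcal K(q,0)$ give $O(2^{-n}x_n)$.
- The remainder (24) gives $O(2^{-n}\tilde u_n)$.

Therefore
$$u_n\lesssim(1+x_n+\tilde u_n)/n. \tag{25}$$

Next, sum (22) over $q$ in shell $n$ at fixed $p$. This operation has norm $O(2^n)$, so the last term and the parts $\xi^{\ge n}$ contribute $O(1+u_n)$. The left side is
$$\frac{n\ln4}{4\pi}(X_{n+1}-X_n)+O(u_n).$$

For $e<4^n$, comparing the sum with an integral gives
$$\sum_{q\in{\rm shell}\ n}\mathcal K(q,0)=\frac{\ln4}{4\pi}+O(2^{-n}+4^{-n}e+4^{n-n_*}). \tag{26}$$
Moreover $2^{-n}x_n+4^{-n}\|eX_n\|\lesssim\tilde u_n$. By (24), each pair other than $\sigma$ whose separation vanishes on $\mathcal C$ thus contributes $(\ln4/4\pi)X_n+O(\tilde u_n+4^{n-n_*}x_n)$, up to relabeling of the atoms. There are two such pairs if $\beta=1$, and one if $\beta=0$.

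Any other pair $\tau'$ contributes only $O(\tilde u_n)$. Indeed, the sum runs over the four normal momenta of $\mathcal C$, and at fixed $p$ these map injectively to the argument of $\xi_{\tau'}$. For shell $s<n$, each $p$ therefore involves $O(2^{4s})$ terms with kernel at most $4^{-n}$. Each argument of $\xi_{\tau'}$ reaches $O(4^n)$ values of $p$. The Schur test gives $O(2^{2s-n}\|\xi^{(s)}\|)=O(2^{s-n}u_s)$.

Collecting these estimates,
$$x_{n+1}\le\Big(1+\frac2n\Big)x_n+\frac Cn\big(1+\tilde u_n+4^{n-n_*}x_n\big). \tag{27}$$
Let $\bar x_n=1+\max_{s\le n}x_s$. Since $\tilde u_n=u_n+\tilde u_{n-1}/2$, induction in (25) gives $\tilde u_n\lesssim\bar x_n/n$. Then (27) gives
$$\bar x_{n+1}\le\bar x_n\,(1+2/n+C/n^2+C4^{n-n_*}).$$
Hence $x_n\lesssim n^2$ and $u_n\lesssim n$ for $1\le n\le n_*$.

Write $X$ for $X_{n_*}$ with $\beta=1$. It is a function of the center of the triple and of the other atoms. Shell $s$ varies with $y$ by at most $Cu_s(2^s|y|)^{1/2}$ in the norm over these variables, and $\|\xi^{\ge n_*}\|\lesssim\ell L$. Consequently
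$$\|X\|\lesssim L^2,\qquad \|\theta_{\sigma i}(\xi_\sigma-X)\|\lesssim\ell L. \tag{28}$$
This gives the first half of (18).

For the second half, use $\zeta_\sigma\mathcal K\lesssim(1+\ell|q|)^{-2}(1+\ell|q'|)^{-2}$ and $\sum_{s\le n_*}u_s\lesssim L^2$. Equation (22) then gives $\|\zeta_\sigma\Gamma\xi_\sigma\|\lesssim\sqrt\omega L^2$. Since $\Gamma\gtrsim L$ for $\zeta_\sigma\ge\sqrt\omega$, we get $\|\zeta_\sigma\xi_\sigma\|\lesssim\sqrt\omega L$. The same sum over shells gives $\|T_\tau\xi_\sigma\|\lesssim L^2$ for disjoint pairs. Finally,
$$\gamma A_\sigma=(\zeta_\sigma-\lambda-E)\xi_\sigma-\gamma\sum_{\tau\cap\sigma=\emptyset}T_\tau^\dagger T_\tau\xi_\sigma ,$$
so $\|A_\sigma\|\lesssim\sqrt\omega L^2$. This proves (18) for bosons.

### B. The ground state

By (15), the resolvents $(H_s+\lambda)^{-1}$ are dominated by a fixed compact operator, so they form a norm-precompact family. Their Neumann series converge by (13), and $\chi\ge0$. Their kernels therefore dominate the strictly positive free kernel. Every limit point is compact and positivity improving, and so has a simple largest eigenvalue. It follows that the ground state of $H_s$ is positive and is separated from the next level by a gap bounded below.

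Positivity and (15) give $\int\psi_1\gtrsim1$. Since $\hat\chi\ge0$, the off-diagonal elements of $H_s$ in momentum space are nonpositive. Hence $\psi_1$ also has nonnegative Fourier coefficients, and all terms of (22) are nonnegative.

Take $\beta=1$ and $p=0$, and let $d_n$ be the sum of $\xi(q,0)$ over shell $n$. The last term of (22) gives $\xi(0,0)\gtrsim1$. The exchange terms then give $d_n\gtrsim1$ for each fixed nonempty shell. All shells above some $s_1$ are nonempty. Keep only the two exchange terms within the triple. By (24) and (26), there is a constant $s_0$ such that, for large $n\le n_*/2$,
$$(n+C)\,d_n\ge2\sum_{s=s_1}^{n-s_0}(1-C2^{s-n})\,d_s, \tag{29}$$
with all coefficients positive.

Substituting $d_s=s+b$ makes the right side at least $n^2+2bn-C'(n+b)$. This exceeds $(n+C)(n+b)$ when $n\ge b\ge2(C+C')$. Induction gives $d_n\gtrsim n$, and therefore $\|X\|\gtrsim L^2$.

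By (28), $Y_{\sigma i}\psi=X/\gamma+O(L^2)$. Thus
$$\mathcal G=\binom N3\frac{\|X\|^2}{\gamma^2}+O(L^5)\asymp L^6 .$$

## VII. Comparison of the spectra

### A. Dressed states

In the spirit of the coupled-cluster method, we attach the cloud (5) to any set of disjoint pairs. Let $S_\sigma=c\,T_\sigma$, with the axial center of mass in its ground state, and put
$$S_m=\prod_{\sigma\in m}S_\sigma,\qquad \Psi=\sum_mS_m\psi .$$
The empty matching is included. We have $\|S_\sigma\|\lesssim1/L$ and $\|\Psi-\psi\|\lesssim\omega^{-1/2}$. To fit $c$ into the box we cut it off smoothly within $|r|<1/4$. This changes all estimates below by exponentially small amounts.

For each pair $\sigma$ and each $m$ disjoint from it, combine the terms $m$ and $m\cup\{\sigma\}$ and use (6). The result is
$$(H-E)\Psi=\sum_{m\ne\emptyset}c_mA_m+\sum_m\sum_{\tau\times m}V_\tau S_m\psi. \tag{30}$$
Here $c_m$ is the product of the clouds, and $\tau\times m$ means that $\tau\times\sigma$ for some $\sigma\in m$. For $H_2$ the same formula holds with its own cloud and without the last sum.

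The eigenvalue equation gives
$$A_m=\sum_{\sigma\in m}T_{m\setminus\sigma}A_\sigma-\gamma\sum_\tau T_mT_\tau^\dagger T_\tau\psi ,$$
where $\tau$ links two pairs of $m$. The last sum corrects the double counting of these links. In it three atoms lie within $O(\ell)$ of each other, so a factor $\theta$ can be inserted. From (18),
$$\|c_mA_m\|\lesssim\sqrt\omega\,\eta/L^2. \tag{31}$$

Each $S_\sigma$ moves atoms by $O(\ell)$, up to exponential tails. Conjugating it with a weight $\theta$ therefore changes its norm by a bounded factor. For $\sigma\in m$ and any fixed $M$,
$$\|(1+|r_\sigma|/\ell)^M\theta_{\sigma i}S_m\psi\|\lesssim\eta\,\omega^{-1/2}L^{-|m|}. \tag{32}$$
For $\tau\times\sigma$, let $\theta_\tau$ be the weight of $\tau$ and the remaining atom of $\sigma$. On the support of $\mathcal T_\tau$, both $\theta_\tau^{-1}$ and the corresponding $\theta_{\sigma i}^{-1}$ are $O((1+|r_\sigma|/\ell)^2)$. So (32) gives
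$$\|\theta_\tau^{-1}\mathcal T_\tau S_m\psi\|\lesssim\eta L^{-|m|}. \tag{33}$$

We now bound the residual. The first sum in (30) is orthogonal to the range of $\mathcal P$, so (15) and (31) apply. For the second sum,
$$\langle\Phi,V_\tau S_m\psi\rangle=\big\langle-\gamma_0\mathcal T_\tau\Phi+g(B_\tau+g\mathcal T_\tau/\nu)\Phi,\ \mathcal T_\tau S_m\psi\big\rangle .$$
Only components in which the three atoms are free contribute. On them, Hardy's inequality and (15) give $\|\theta_\tau\mathcal T_\tau\Phi\|\lesssim\|\Phi/\rho\|\lesssim(LQ)^{1/2}$. Using also (14), (33) and $g^2/\nu\lesssim1/L$, we obtain for both models
$$|\langle\Phi,(H-E)\Psi\rangle|^2\lesssim\eta^2L^{-3}\,Q(\Phi). \tag{34}$$

### B. Reduction to finite matrices

Let $\psi_a$ be orthonormal eigenvectors of $H_s$, with energies $E_a^s$. These energies lie below the free ones, and by (15) they tend to infinity uniformly in $\omega$. Given $j$, we can therefore choose a bounded $J\ge j$ such that $E_{J+1}^s-E_J^s\gtrsim1$. Let $E_*$ be the midpoint of this gap.

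For large $\omega$, $H$ has at most $J$ eigenvalues below $E_*$. To prove this, let $\Phi$ be a normalized eigenvector with energy $E_\Phi<E_*$. By (15), $\Phi-\mathcal P\Phi\to0$, and $\mathcal P\Phi$ is uniformly approximated by vectors of bounded kinetic energy. Since $H_s\le K$, its weight in high levels of $H_s$ is uniformly small. For each of the finitely many remaining levels $a>J$, (34) gives
$$(E_\Phi-E_a^s)\langle\Phi,\Psi_a\rangle\to0 .$$
So $\Phi$ lies within $o(1)$ of the span of $\psi_1,\dots,\psi_J$. This cannot hold for $J+1$ orthonormal vectors.

Let $P_>$ be the spectral projection of $H$ onto $[E_*,\infty)$. Taking $\Phi=P_>\Psi_a$ in (34) gives $Q(P_>\Psi_a)\lesssim\eta^2/L^3$ for $a\le J$. The vectors $(1-P_>)\Psi_a$ are almost orthonormal, so they span the range of $1-P_>$. Up to $O(\eta^2/L^3)$, the first $J$ levels of $H$ are thus the generalized eigenvalues of the matrices
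$$\langle\Psi_a,H\Psi_b\rangle,\qquad \langle\Psi_a,\Psi_b\rangle,\qquad a,b\le J .$$
The same holds for $H_2$.

We compare the matrices of the two models term by term, using (30).

*Equal matchings.* These terms are $Z^{|m|}\langle T_m\psi_a,T_m\psi_b\rangle$ and $Z^{|m|}\langle T_m\psi_a,A_m^{(b)}\rangle$. They depend on the cloud only through $Z$, so they are identical in the two models. They are the only terms for $H_2$.

*Different matchings.* These terms vanish unless a pair of one matching shares exactly one atom with a pair of the other. Otherwise some pair is in the ground band on one side and orthogonal to it on the other. When such an overlap occurs, the decay of the two clouds lets us insert a factor $\theta$ on either side. By (31) and (32), the contribution is $O(\eta^2/L^3)$.

*The last sum of (30).* By (6),
$$(U\mathcal T_\tau+gB_\tau)\Psi_a=-\gamma\sum_{m'\cap\tau=\emptyset}T_\tau S_{m'}\psi_a+U\sum_{m':\ \tau\times m'}\mathcal T_\tau S_{m'}\psi_a .$$
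After multiplication by $\theta_\tau$, the term $m'=\emptyset$ has norm $O(\eta/L)$ and all others have norm $O(\eta/L^2)$. Pairing with (33), only $m'=\emptyset$ and $|m|=1$ can exceed $O(\eta^2/L^3)$.

Up to $O(\eta^2/L^3)$, the overlap matrices therefore agree, and the energy matrices differ by
$$D_{ab}=-\gamma\sum_{\tau\times\sigma}\langle T_\tau\psi_a,\mathcal T_\tau S_\sigma\psi_b\rangle=O(\eta^2/L^2). \tag{35}$$
The sum runs over ordered pairs $(\tau,\sigma)$. For fermions $\eta^2=\omega^{-2+\varepsilon}$, which proves (9).

### C. The three-body term

For bosons $\eta^2/L^3=L^3/\omega$. By (28) and the weighted bound behind (33), we may replace $T_\tau\psi_a$ and $T_\sigma\psi_b$ in (35) by $X^{(a)}/\gamma$ and $X^{(b)}/\gamma$. The error is $O(L^3/\omega)$.

The two in-plane relative integrals can then be done:
$$\int F\,d^2r=\sum_n\chi_n\phi_n,\qquad \int h_\perp^{-1}F_\perp\,d^2r=\sum_{n\ge1}\frac{\chi_n\phi_n}{n\omega}.$$
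The normalized relative coordinates of two overlapping pairs have scalar product $\pm1/2$. Axial states with $n$ quanta in one of them and $n'$ in the other, and no other excitation, thus have overlap $\delta_{nn'}(\pm1/2)^n$. Only even $n$ occur, and each triple contains six ordered pairs $(\tau,\sigma)$. Hence
$$D_{ab}=-\frac{6\kappa}{\omega}\binom N3\langle X^{(a)},X^{(b)}\rangle+O(L^3/\omega). \tag{36}$$

Now add $V_3$ to $H_2$. Hardy's inequality gives $\|Y_{\sigma i}\Phi\|^2\lesssim\omega LQ$. The form of $V_3$ is therefore $O(Q/L)$, and (15) is preserved. By (28), $Y_{\sigma i}\Psi_a=X^{(a)}/\gamma+O(L^2)$, where the error includes the molecular components. It follows that $V_3\Psi_a$ obeys (34), and that $\langle\Psi_a,V_3\Psi_b\rangle$ equals (36) up to $O(L^3/\omega)$. The reduction of Sec. VII B applies unchanged and proves (11).

For the ground state, the gap of Sec. VI B allows $J=1$. Then
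$$E_1(H)-E_1(H_2)=D_{11}+O(L^3/\omega).$$
Together with the estimate of $\mathcal G$ in Sec. VI B, this proves (12).

## VIII. Conclusions

We have compared a confined two-channel gas with its 2D atom–molecule model for any number of atoms and any fixed 2D interaction strength. For two-component fermions, matching the scattering length and effective range is enough to reproduce every level up to $O(\omega^{-2+\varepsilon})$. Unlike in a quasi-1D gas, no three-body term is needed at the order of the effective range.

For bosons the same matching misses a binding energy of exact order $(\ln\omega)^4/\omega$. The three-body attraction (10) supplies it and leaves an error $O((\ln\omega)^3/\omega)$.

The bounds hold for equal masses, at fixed particle number and at a fixed ratio of interaction range to confinement length. We have not shown that they are uniform in these last two quantities, nor that the remainders are optimal.
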